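\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bfh{{\mathbf h}} \def\bfp{{\mathbf p}} \def\bfq{{\mathbf q}}
\def\bfu{{\mathbf u}} \def\bfx{{\mathbf x}}
\def\bfxi{{\boldsymbol\xi}} \def\bftet{{\boldsymbol\theta}}
\def\bfome{{\boldsymbol\omega}}
\def\calP{{\mathcal P}} \def\calS{{\mathcal S}} \def\calX{{\mathcal X}}
\def\dbC{{\mathbb C}} \def\dbN{{\mathbb N}} \def\dbQ{{\mathbb Q}}
\def\dbR{{\mathbb R}} \def\dbZ{{\mathbb Z}}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}
\title[Non-integral exponents]{The easier Waring problem for non-integral exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P05, 11D75, 11J25, 11U09}
\keywords{Waring's problem, Piatetski-Shapiro sequences, Diophantine inequalities, o-minimality}

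\begin{abstract}
Let $c>1$ be any real number that is not an integer. We show that every integer is the sum of at most $2\lceil c\rceil$ terms of the shape $\pm\lfloor x^c\rfloor$. The bounds hitherto available for arbitrary $c$ have order $c\log c$. We also show that the values of the form $\sum_{i=1}^s\lambda_i(x_i^c-y_i^c)$, with non-zero real coefficients, are dense whenever $s>c$. In both problems the solutions have polynomially bounded size.
\end{abstract}
\maketitle

\section{Introduction}
Additive problems of degree $k$ are expected to be soluble once the number of variables exceeds a fixed multiple of $k$, provided that no local obstruction intervenes. For some ninety years, the bounds attainable in Waring's problem exceeded this expectation by a factor of order $\log k$. Chow and Dietmann \cite{CD2026} have recently removed the logarithm, by means of an analysis of the fibres of the map $\alpha\mapsto m^k\alpha$ on $\dbR/\dbZ$. There is no such map when the exponent is not an integer, and it has remained open whether a linear bound then holds, even if the summands are permitted to carry signs. Our purpose in this paper is to settle the signed problem. The bound that we obtain holds for every non-integral exponent, with no Diophantine hypothesis.

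Some notation is needed to describe our conclusions. When $c>1$, let $G(c)$ be the least number $t$ such that every large natural number is the sum of at most $t$ integers $\lfloor x^c\rfloor$, with $x\in\dbN$. The study of $G(c)$ for non-integral $c$ was begun by Segal \cite{Seg1934}, and one knows that $G(c)\ll c\log c$ for $c\ge2$ (see Deshouillers \cite{Des1973}, and Arkhipov and Zhitkov \cite{AZ1984}). By analogy with the ``easier'' Waring problem of Wright \cite{Wri1934}, we write $v(c)$ for the least number $t$ such that every integer is the sum of at most $t$ terms $\pm\lfloor x^c\rfloor$. Plainly $v(c)\le G(c)+1$, and we know of no earlier bound for $v(c)$, valid for all non-integral $c$, of smaller order than this. In \S5 we prove the following theorem.

\begin{theorem}\label{theorem1.1}
Suppose that $c>1$ is not an integer, and that $s$ is an integer with $s>c$. Then there is a number $A=A(c,s)$ such that each non-zero integer $n$ has a representation
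\begin{equation}\label{1.1}
n=\sum_{i=1}^s\left(\lfloor x_i^c\rfloor-\lfloor y_i^c\rfloor\right),
\end{equation}
in natural numbers $x_i,y_i\ll |n|^A$. In particular, one has $v(c)\le 2\lceil c\rceil$.
\end{theorem}

The size of this bound deserves comment. The signed sums of $t$ powers $x^c$, with $x$ of size $P$, are about $P^t$ in number and occupy an interval of length about $P^c$. For a typical exponent one therefore expects about $c$ summands to be necessary. If the minor arcs in the circle method are estimated in absolute value, then even square-root cancellation in the exponential sums calls for more than $2c$ summands. Theorem \ref{theorem1.1} comes within two variables of this barrier.

The same number of variables suffices for the corresponding Diophantine inequality, and here we are able to admit coefficients.

\begin{theorem}\label{theorem1.2}
Let $c$ and $s$ be as in Theorem \ref{theorem1.1}, and let $\lambda_1,\dots,\lambda_s$ be non-zero real numbers. Then there is a number $A=A(c,{\boldsymbol\lambda})$ with the following property. Whenever $\nu\in\dbR$ and $0<\eta\le1$, the inequalities
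$$0<\Bigl|\sum_{i=1}^s\lambda_i(x_i^c-y_i^c)-\nu\Bigr|<\eta$$
have a solution in which every variable is the product of two primes, and
$$x_i,y_i\ll\bigl((1+|\nu|)/\eta\bigr)^A\quad(1\le i\le s).$$
\end{theorem}

For comparison, Poulias \cite{Pou2021} treats diagonal inequalities of non-integral degree $c>2$ in more than $(\lfloor2c\rfloor+1)(\lfloor2c\rfloor+2)$ variables. His coefficients need not occur in opposite pairs, and he obtains an asymptotic formula. In a different direction, Treeby \cite{Tre2026} has shown that signs may be chosen so as to make the partial sums of $\sum\pm x^c$ dense, the number of terms being unbounded.

Our argument tolerates some departure from homogeneity. We illustrate this with the pseudo-polynomials, for which Waring's problem has been investigated by Madritsch \cite{Mad2026}.

\begin{theorem}\label{theorem1.3}
Let $f(x)=a_1x^{c_1}+\dots+a_rx^{c_r}$, where the $a_j$ are non-zero real numbers, and the $c_j$ are distinct positive numbers, not all of them integers. Then whenever $s>c_1+\dots+c_r$, the numbers $\sum_{i=1}^s(f(x_i)-f(y_i))$, with $x_i,y_i\in\dbN$, are dense in $\dbR$.
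\end{theorem}

We prove Theorems \ref{theorem1.2} and \ref{theorem1.3} in \S4. In \S6 we confirm that the number of summands in Theorem \ref{theorem1.1} must, in general, grow with $c$.

\begin{theorem}\label{theorem1.4}
For almost all $c>1$, in the sense of Lebesgue measure, one has $v(c)>\sqrt{c}-\frac32$.
\end{theorem}

The circle method plays no part in our proofs. When $s>c$, the box principle supplies many pairs of sums of $s$ powers whose difference $\Delta$ is very small. If one such difference is non-zero, then on multiplying every variable by $m$ we obtain numbers $m^c\Delta$ that advance in very short steps. The passage from small values to density by dilation is a classical device in the theory of indefinite quadratic forms (see \cite{Opp1953}). It remains to bound $\Delta$ away from zero, which we do in \S\S2 and 3, and to ensure that the errors caused by taking integer parts cancel exactly, which we do in \S5.

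The first of these tasks is closest to work of Harrison \cite{Har2025}. He combined o-minimal point counting, originating with Pila and Wilkie \cite{PW2006}, and functional transcendence to show that sums of irrational powers are almost all distinct. We follow the same strategy for irrational $c$, employing a theorem of Habegger \cite{Hab2018} so as to separate the sums by a fixed power of their size. This separation is the source of our polynomial bounds. For rational $c$ we use a quantitative form of the linear independence of radicals, a principle going back to Besicovitch \cite{Bes1940}.

We write $e(z)=e^{2\pi iz}$ and $\{z\}=z-\lfloor z\rfloor$. The constants implicit in the symbols $\ll$, $\gg$ and $O$ may depend on the exponents, the coefficients, the number of variables, and any auxiliary fixed parameters such as $\eps$. The number $P$ is always taken to be large in terms of these quantities.

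\section{Auxiliary estimates for near relations}
Our object in this section is to show that a linear form in non-integral powers is seldom extremely small. We consider irrational exponents first.

The height of a point of $\dbQ^n$ is the largest absolute value of the numerators and denominators of its coordinates, written in lowest terms. When $\calX\subseteq\dbR^n$, we denote by $\calX^{\rm alg}$ the union of the connected semialgebraic subsets of $\calX$ of positive dimension. We work in the polynomially bounded o-minimal structure $\dbR_{\rm an}$. All that we need to know is that the zeros in a closed box of a function analytic on a neighbourhood of that box form a set definable in this structure.

\begin{lemma}[Habegger]\label{lemma2.1}
Let $\calX\subseteq\dbR^n$ be closed and definable in $\dbR_{\rm an}$, and let $\eps$ and $K$ be positive. Then there is a positive number $L$ such that, for $T\ge1$, the number of points $\bfq\in\dbQ^n$ of height at most $T$ with
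$$\operatorname{dist}(\bfq,\calX)<T^{-L}\quad\text{and}\quad \operatorname{dist}(\bfq,\calX^{\rm alg})\ge T^{-K}$$
is $O(T^\eps)$.
\end{lemma}

\begin{proof}
The counting theorem for approximations to closed definable sets stated in \cite[\S1]{Hab2018}, when restricted to rational points, provides a number $\theta=\theta(\calX,\eps)>0$ such that the asserted bound holds, with $\theta L$ in place of $K$, for every $L\ge1/\theta$. We take $L=\max\{1,K\}/\theta$.
\end{proof}

Now let $c$ be a positive irrational number, let $t\ge2$, and let $\mu_1,\dots,\mu_t$ be non-zero real numbers. With the convention that $u_t=1$, we put
\begin{equation}\label{2.1}
\calX=\bigl\{(u_1,\dots,u_{t-1})\in[\tfrac14,4]^{t-1}:\mu_1u_1^c+\dots+\mu_tu_t^c=0\bigr\}.
\end{equation}
The description of $\calX^{\rm alg}$ rests on a simple case of the functional transcendence theory of Ax \cite{Ax1971}, which we prove directly.

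\begin{lemma}\label{lemma2.2}
For each $\bfu\in\calX^{\rm alg}$, there is a non-empty proper subset $I$ of $\{1,\dots,t\}$ with $\sum_{i\in I}\mu_iu_i^c=0$.
\end{lemma}

\begin{proof}
The points having the stated property form a closed set. A point of $\calX^{\rm alg}$ is a non-isolated point of a semialgebraic subset of $\calX$. By the Nash curve selection lemma \cite[Proposition 8.1.13]{BCR1998}, it is therefore the limit, as $z\to0$, of a non-constant arc $\bfu(z)$ $(0<z<1)$ in $\calX$ whose coordinates are real analytic algebraic functions. It suffices to consider the points of such an arc.

The field $F=\dbC(z,u_1(z),\dots,u_{t-1}(z))$ is closed under differentiation, and is the function field of a compact Riemann surface. Call two indices $i$ and $j$ equivalent when $u_i/u_j$ is constant. Since $u_t=1$ and the arc is non-constant, there are at least two classes. Choose one function $u_i$ from each class, and label these $w_1,\dots,w_r$.

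We claim that the germs of $w_1^c,\dots,w_r^c$ at $z=\frac12$ are linearly independent over $F$. Otherwise, take a relation with the least possible number $l$ of terms, so that $l\ge2$. After relabelling and dividing by the first term, it takes the shape
$$1+\sum_{i=2}^lb_iv_i^c=0,$$
where $b_i\in F^\times$ and $v_i=w_i/w_1$. Differentiation gives
$$\sum_{i=2}^l(b_i'+cb_iv_i'/v_i)v_i^c=0.$$
By minimality, every coefficient here vanishes, whence $db_2/b_2=-c\,dv_2/v_2$. The non-constant function $v_2$ has a zero on the Riemann surface. At this point the residue of $db_2/b_2$ is an integer, and that of $dv_2/v_2$ is a positive integer. This contradicts the irrationality of $c$, and proves the claim.

The sum of $\mu_iu_i^c$ over the $j$th class is a constant multiple of $w_j^c$, and the total of these sums is zero. Each of them therefore vanishes identically, and we may take $I$ to be any one class.
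\end{proof}

\begin{lemma}\label{lemma2.3}
Let $c$ be positive and irrational, let $\mu_1,\dots,\mu_t$ be non-zero real numbers, and let $\eps>0$. Then there is a positive number $J$ such that the inequality
\begin{equation}\label{2.2}
|\mu_1x_1^c+\dots+\mu_tx_t^c|\le P^{-J}
\end{equation}
has $O(P^{t/2+\eps})$ integral solutions with $P<x_i\le2P$ $(1\le i\le t)$.
\end{lemma}

\begin{proof}
We use induction on $t$. When $t=1$ there are no solutions. Suppose then that $t\ge2$, and let $J_0$ be so large that the conclusion holds, with $J_0$ and $\eps/2$ in place of $J$ and $\eps$, for every non-empty proper subfamily of the $\mu_i$. Apply Lemma \ref{lemma2.1} to the set (\ref{2.1}) with $K=J_0+c+1$ and $T=2P$, and put $J=L+1$.

Given a solution $\bfx$ of (\ref{2.2}), write $q_i=x_i/x_t$. The point $\bfq=(q_1,\dots,q_{t-1})$ lies in $[\frac12,2]^{t-1}$, has height at most $T$, and satisfies $\sum_{i=1}^t\mu_iq_i^c\ll P^{-J}$. We may alter its first coordinate by $O(P^{-J})$ so as to obtain a point of $\calX$, and thus $\operatorname{dist}(\bfq,\calX)<T^{-L}$. Each point $\bfq$ arises from $O(P)$ solutions. Consequently, the number of solutions with $\operatorname{dist}(\bfq,\calX^{\rm alg})\ge T^{-K}$ is $O(P^{1+\eps})$.

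For each remaining solution, the point $\bfq$ lies within $T^{-K}$ of some $\bfu\in\calX^{\rm alg}$. Let $I$ be the set provided by Lemma \ref{lemma2.2}. The sums of $\mu_iu_i^c$ over $I$ and over its complement both vanish, and hence
$$\sum_{i\in I}\mu_ix_i^c\ll P^{c-K}\quad\text{and}\quad\sum_{i\notin I}\mu_ix_i^c\ll P^{c-K}.$$
Both sums therefore have absolute value at most $P^{-J_0}$. For each of the $O(1)$ possible sets $I$, the inductive hypothesis shows that the number of such solutions is
$$\ll P^{|I|/2+\eps/2}P^{(t-|I|)/2+\eps/2}=P^{t/2+\eps}.$$
This completes the induction.
\end{proof}

When $c$ is rational the set (\ref{2.1}) is itself semialgebraic, and we turn instead to arithmetic. Here it is convenient to restrict the variables to be prime.

\begin{lemma}\label{lemma2.4}
Let $c$ be a positive rational number that is not an integer, and let $\mu_1,\dots,\mu_t$ be non-zero real numbers. Then there is a positive number $J$ such that, uniformly for $\nu\in\dbR$, the inequality
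\begin{equation}\label{2.3}
|\mu_1p_1^c+\dots+\mu_tp_t^c-\nu|\le P^{-J}
\end{equation}
has $O(1)$ solutions in distinct primes $p_1,\dots,p_t\in(P,2P]$.
\end{lemma}

\begin{proof}
Write $c=a/b$ in lowest terms, so that $b\ge2$. Put $d=b^{t(t+1)}$ and $J=tcd+1$, noting that $J$ increases with $t$. We use induction on $t$, the case $t=0$ being trivial, and we may assume that (\ref{2.3}) has a solution.

Associate with each solution the vector $(p_1^c,\dots,p_t^c,1)$, and let $D$ be the determinant of any $t+1$ of these vectors. A column operation based on (\ref{2.3}) shows that $D\ll P^{tc-J}$. Moreover, the number $D$ is an algebraic integer of degree at most $d$, all of whose conjugates are $O(P^{tc})$. Its norm is therefore $O(P^{tcd-J})=O(P^{-1})$, and so $D=0$.

It follows that the real span of all these vectors is generated by at most $t$ of them. Let $\calS$ be the set of primes occurring in the generators, so that $|\calS|\le t^2$, and let $F$ be the field generated over $\dbQ$ by their positive $b$th roots. There is a non-zero vector $(\beta_1,\dots,\beta_t,\beta_0)\in F^{t+1}$ orthogonal to the generators. Thus every solution satisfies
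$$\beta_1p_1^c+\dots+\beta_tp_t^c+\beta_0=0,$$
and necessarily $\beta_j\ne0$ for some $j\ge1$. Fix such an index $j$. For each solution, the number $p_j^c$ then lies in the field $F'$ obtained by adjoining to $F$ the numbers $p_i^{1/b}$ with $i\ne j$.

Suppose that $p_j\notin\calS$. The field $\dbQ(p^{1/b})$ is ramified only at primes dividing $bp$, and $p_j>b$, so that $F'$ is unramified at $p_j$. An extension to $F'$ of the $p_j$-adic valuation, normalised to take the value $1$ at $p_j$, is therefore integer-valued. Its value at $p_j^c$ is $a/b$, however, which is a contradiction. Hence $p_j\in\calS$ for every solution. For each of these at most $t^2$ choices, we absorb $\mu_jp_j^c$ into $\nu$ and apply the inductive hypothesis.
\end{proof}

\section{The basic construction}
We now combine the estimates of \S2 with the box principle to produce a small non-zero value. With Theorem \ref{theorem1.3} in mind, we handle several exponents at once.

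\begin{theorem}\label{theorem3.1}
Let $c_1,\dots,c_r$ be positive numbers with $c_1\notin\dbZ$, let $s$ be an integer with $s>c_1+\dots+c_r$, and let $\lambda_1,\dots,\lambda_s$ be non-zero real numbers. Then there are positive numbers $\delta$ and $J$ with the following property. For every large $P$, there exist primes
$$p_i,q_i\in(P,P+P/\log P]\quad(1\le i\le s),$$
with the sets $\{p_i,q_i\}$ pairwise disjoint, for which the numbers
$$\Delta_j=\sum_{i=1}^s\lambda_i(p_i^{c_j}-q_i^{c_j})$$
satisfy
\begin{equation}\label{3.1}
\Delta_1>P^{-J}\quad\text{and}\quad|\Delta_j|\le P^{-\delta}\quad(1\le j\le r).
\end{equation}
\end{theorem}

\begin{proof}
Put $\sigma=s-(c_1+\dots+c_r)$ and $\delta=\sigma/(3r)$. By the Prime Number Theorem with its classical error term, we may divide the primes in $(P,P+P/\log P]$ into disjoint sets $\calP_1,\dots,\calP_s$, each with $\gg P(\log P)^{-2}$ elements. Write $\calP=\calP_1\times\dots\times\calP_s$. The points
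$$\Bigl(\sum_{i=1}^s\lambda_ip_i^{c_1},\dots,\sum_{i=1}^s\lambda_ip_i^{c_r}\Bigr)\quad(\bfp\in\calP)$$
lie in a union of $O(P^{s-2\sigma/3})$ disjoint cubes of side $P^{-\delta}$. By Cauchy's inequality, the number of pairs $(\bfp,\bfq)\in\calP^2$ whose points fall in a common cube is
\begin{equation}\label{3.2}
\gg|\calP|^2P^{2\sigma/3-s}\gg P^{s+\sigma/2}.
\end{equation}
Each such pair satisfies $|\Delta_j|\le P^{-\delta}$ for every $j$.

We next count the pairs in $\calP^2$ with $|\Delta_1|\le P^{-J}$. When $c_1$ is irrational, Lemma \ref{lemma2.3} with $t=2s$ shows that there are $O(P^{s+\sigma/3})$ of them, provided that $J$ is large enough. When $c_1$ is rational, we classify the pairs according to the set $I$ of indices with $p_i\ne q_i$. The $2|I|$ primes $p_i,q_i$ $(i\in I)$ are distinct, so that for large enough $J$ they may be chosen in $O(1)$ ways, by Lemma \ref{lemma2.4}. There are $O(P^s)$ choices for the other primes.

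In either case the total is of smaller order than (\ref{3.2}). Some pair counted in (\ref{3.2}) therefore has $|\Delta_1|>P^{-J}$, and on interchanging $\bfp$ and $\bfq$ if necessary, we arrive at (\ref{3.1}).
\end{proof}

\section{Consequences for Diophantine inequalities}
Our conclusions concerning inequalities follow by dilating the solution furnished by Theorem \ref{theorem3.1}.

\begin{proof}[The proof of Theorem \ref{theorem1.2}]
By symmetry, we may suppose that $\nu\ge0$. Apply Theorem \ref{theorem3.1} with $r=1$ and $c_1=c$, and write $\Delta=\Delta_1$. We put $B=(1+\nu)/\eta$, and specify $P$ by means of the relation $P^\delta=(CB)^{10c+1}$, in which $C\ge8c$ is a large constant. Define
$$M=\bigl((\nu+\tfrac12\eta)/\Delta\bigr)^{1/c}.$$
Since $(2B)^{-1}\le\nu+\frac12\eta\le B$, it follows from (\ref{3.1}) that
$$(CB)^{10}\le M\le(BP^J)^{1/c}.$$
In particular $M/(8cB)\ge M^{9/10}$, so that by \cite{Hux1972} there is a prime $m$ with $M<m\le M+M/(8cB)$. One then has
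$$1<(m/M)^c\le\exp\bigl(1/(8B)\bigr)<1+1/(2B),$$
whence $\nu+\frac12\eta<m^c\Delta<\nu+\eta$. The choice $x_i=mp_i$ and $y_i=mq_i$ therefore solves the inequalities. Each variable is at most $4MP$, which is bounded by a constant multiple of a fixed power of $B$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.3}]
Label the exponents so that $c_1\notin\dbZ$, and apply Theorem \ref{theorem3.1} with every $\lambda_i$ equal to $1$. For $z\ge0$, put
$$g(z)=\sum_{i=1}^s\bigl(f(zp_i)-f(zq_i)\bigr)=\sum_{j=1}^ra_j\Delta_jz^{c_j}.$$
Fix $\nu>0$. Since $g(0)=0$ and $\Delta_1\ne0$, there is a least positive number $Z$ with $|g(Z)|=\nu$. By (\ref{3.1}), one has $Z\to\infty$ as $P\to\infty$. The function $u\mapsto g(Zu)$ has supremum norm $\nu$ on $[0,1]$, and belongs to the space with basis $u^{c_1},\dots,u^{c_r}$. All norms on this space are equivalent, and so $a_j\Delta_jZ^{c_j}\ll\nu$ for each $j$. Thus $g'(z)\ll\nu/Z$ for $Z\le z\le Z+1$, whence $|g(\lceil Z\rceil)|\to\nu$ as $P\to\infty$. The set of values under consideration contains $\pm g(\lceil Z\rceil)$, and is consequently dense.
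\end{proof}

\section{Sums of integer parts}
Theorem \ref{theorem1.2} represents $n$ in the form (\ref{1.1}) with a bounded error. In order to remove this error without further variables, we must control the fractional parts of the numbers $(mp_i)^c$ and $(mq_i)^c$. These are not independent, for by construction they satisfy one approximate relation, and we cannot exclude others. We therefore show that they are equidistributed on a coset of some subtorus, and that every coset which can arise contains a suitable point.

We begin with a standard estimate for exponential sums.

\begin{lemma}\label{lemma5.1}
Let $c>1$ be non-integral, and let $K>0$ be fixed. Suppose that $M$, $H$ and $\beta$ run through sequences of real numbers, and write $Y=|\beta|M^c$. If
$$M\to\infty,\quad M^{9/10}\le H\le M,\quad Y\le M^K\quad\text{and}\quad YH/M\to\infty,$$
then
$$\sum_{M<m\le M+H}e(\beta m^c)=o(H).$$
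\end{lemma}

\begin{proof}
Since $c\notin\dbZ$, for each fixed $l\ge1$ the $l$th derivative of $\beta z^c$ has constant sign on $[M,2M]$, and has order of magnitude $YM^{-l}$. When $Y\le\kappa M$, with $\kappa$ a small positive constant, the Kusmin-Landau inequality \cite[Theorem 2.1]{GK1991} shows that the sum is $O(M/Y)=o(H)$.

Otherwise, let $l$ be the least integer with $l\ge2$ for which $\rho=YM^{-l}$ is at most $M^{-1/2}$. Then $l\le K+2$ and $\rho\gg M^{-3/2}$. Put $\tau=1/(2^l-2)$. By van der Corput's estimate \cite[Theorem 5.13]{Tit1986}, the sum is
$$\ll H\rho^\tau+H^{1-2^{2-l}}\rho^{-\tau}\le H\bigl(\rho^\tau+(H^2\rho)^{-\tau}\bigr),$$
where we have used the inequality $2^{2-l}\ge2\tau$. Since $\rho\to0$ and $H^2\rho\gg M^{3/10}$, the lemma follows.
\end{proof}

Next we locate the required point. We call a subgroup $\Lambda$ of $\dbZ^t$ {\it primitive} when it contains every integral point of its real span.

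\begin{lemma}\label{lemma5.2}
Let $\Lambda$ be a primitive subgroup of $\dbZ^t$, each of whose non-zero elements has at least three non-zero coordinates. Suppose that $\Lambda$ contains a vector $\bfome\in\{1,-1\}^t$ with $\omega_1+\dots+\omega_t=0$. Let $V$ be the orthogonal complement of $\Lambda$ in $\dbR^t$, and suppose that $\bftet_0\in\dbR^t$ satisfies $\bfome\cdot\bftet_0\in\dbZ$. Then there is a point $\bftet\in\bftet_0+V$, having no integral coordinate, at which the function
$$E(\bftet)=\sum_{i=1}^t\omega_i\{\theta_i\}$$
vanishes.
\end{lemma}

\begin{proof}
The coordinate functions are pairwise linearly independent on $V$. For otherwise the real span of $\Lambda$ would meet a coordinate plane non-trivially. Both of these spaces are rational, so their intersection would contain a non-zero integral point, and this would be an element of $\Lambda$ with at most two non-zero coordinates.

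Call a point of $\bftet_0+V$ regular when it has no integral coordinate. On $\bftet_0+V$ one has
\begin{equation}\label{5.1}
E(\bftet)=\bfome\cdot\bftet_0-\sum_{i=1}^t\omega_i\lfloor\theta_i\rfloor,
\end{equation}
so that $E$ is integer-valued, and is locally constant at regular points. The image of $\bftet_0+V$ in $(\dbR/\dbZ)^t$ is a coset of a subtorus. With respect to its invariant probability measure, each coordinate is uniformly distributed. Thus almost all points are regular, and the mean value of $E$ is $\frac12(\omega_1+\dots+\omega_t)=0$. It follows that there are regular points $\bftet'$ and $\bftet''$ with $E(\bftet')\le0\le E(\bftet'')$.

The points of $\bftet_0+V$ having two or more integral coordinates lie in a countable union of affine subspaces of codimension two in $\bftet_0+V$. If the segment from $\bftet'$ to $\bftet''$ meets one of these subspaces, then $\bftet''$ lies in the hyperplane spanned by that subspace and $\bftet'$. After a small perturbation of $\bftet''$, we may therefore suppose that the segment meets none of them. It then contains finitely many points that are not regular, and (\ref{5.1}) shows that $E$ changes by $\pm1$ on passing through each. Hence $E$ vanishes at some regular point of the segment.
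\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.1}]
By symmetry, we may suppose that $n\ge1$. For each large $P$, fix primes $p_i,q_i$ as in Theorem \ref{theorem3.1}, with $r=1$, $c_1=c$ and every $\lambda_i$ equal to $1$. Write
$$\Delta=\Delta_1\quad\text{and}\quad M=(n/\Delta)^{1/c}.$$
We claim that there is a number $P_0$, independent of $n$, such that whenever $P\ge\max\{P_0,n^{20c/\delta}\}$, there is an integer $m$ with $M<m\le2M$ and
\begin{equation}\label{5.2}
\sum_{i=1}^s\bigl(\lfloor(mp_i)^c\rfloor-\lfloor(mq_i)^c\rfloor\bigr)=n.
\end{equation}
The theorem follows from this claim on taking $P=\max\{P_0,n^{20c/\delta}\}$, since each variable in (\ref{5.2}) is at most $4P(nP^J)^{1/c}$.

Suppose that the claim is false. Then there is a sequence of pairs $(n,P)$, with $P\to\infty$ and $P\ge n^{20c/\delta}$, for which (\ref{5.2}) has no such solution. All limits below are taken along this sequence. By (\ref{3.1}), one has
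\begin{equation}\label{5.3}
M\ge P^{\delta/c}\ge n^{20}.
\end{equation}
On passing to a subsequence, we may suppose that the set $I$ of indices with $p_i\ne q_i$ is fixed. It is non-empty, since $\Delta\ne0$. Put $t=2|I|$, let $\bfxi\in\dbR^t$ have coordinates $p_i^c$ and $q_i^c$ $(i\in I)$, and let $\bfome$ be the corresponding vector of signs. Thus
$$\bfome\cdot\bfxi=\Delta\quad\text{and}\quad\omega_1+\dots+\omega_t=0.$$

By a diagonal argument, we may suppose further that $\bfh\cdot\bfxi/\Delta$ converges in $[-\infty,\infty]$ for each $\bfh\in\dbZ^t$, and that $M^c\bfxi$ converges modulo $\dbZ^t$ to a point $\bftet_0$. Since $\bfome\cdot M^c\bfxi=n$, we have $\bfome\cdot\bftet_0\in\dbZ$. Let $\Lambda$ be the set of $\bfh$ for which the limit of $\bfh\cdot\bfxi/\Delta$ is finite. This is a primitive subgroup of $\dbZ^t$ containing $\bfome$.

We check the remaining hypothesis of Lemma \ref{lemma5.2}. Suppose that $\bfh\ne{\mathbf0}$ vanishes outside two coordinates $i$ and $j$. Every coordinate of $\bfxi$ is asymptotic to $P^c$, so that when $h_i+h_j\ne0$ one has $|\bfh\cdot\bfxi|\gg P^c$. When $h_i+h_j=0$, one has $|\bfh\cdot\bfxi|\ge|\xi_i-\xi_j|\ge1$, because $\xi_i$ and $\xi_j$ are the $c$th powers of distinct primes. As $\Delta\to0$, in neither case does $\bfh$ belong to $\Lambda$.

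Next, choose a sequence $\eta\to0$, with $M^{-1/20}\le\eta\le1$, tending to zero so slowly that
$$\eta|\bfh\cdot\bfxi|/\Delta\to\infty\quad\text{for each }\bfh\in\dbZ^t\setminus\Lambda.$$
This is possible because there are only countably many $\bfh$. Put $H=\eta M/n$, so that $M^{9/10}\le H\le M$ by (\ref{5.3}). Uniformly for $M<m\le M+H$, we have
\begin{equation}\label{5.4}
m^c\Delta-n=(m^c-M^c)\Delta\ll nH/M=\eta.
\end{equation}
Consider the averages
$$W(\bfh)=H^{-1}\sum_{M<m\le M+H}e(m^c\,\bfh\cdot\bfxi).$$
When $\bfh\in\Lambda$, it follows from (\ref{5.4}) that $(m^c-M^c)\,\bfh\cdot\bfxi\to0$ uniformly in $m$, whence $W(\bfh)\to e(\bfh\cdot\bftet_0)$. When $\bfh\notin\Lambda$, we apply Lemma \ref{lemma5.1} with $\beta=\bfh\cdot\bfxi$. Here $Y\ll_\bfh(PM)^c$, which is bounded by a fixed power of $M$ in view of (\ref{5.3}), and
$$YH/M=\eta|\bfh\cdot\bfxi|/\Delta\to\infty.$$
Thus $W(\bfh)\to0$.

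These limits are the Fourier coefficients of the invariant probability measure on the image of $\bftet_0+V$ in $(\dbR/\dbZ)^t$, where $V$ is the orthogonal complement of $\Lambda$. By Weyl's criterion, the points $m^c\bfxi$ $(M<m\le M+H)$ become equidistributed with respect to this measure. The point $\bftet$ supplied by Lemma \ref{lemma5.2} lies in its support. Since $\bftet$ has no integral coordinate, it has an open neighbourhood in $(\dbR/\dbZ)^t$ on which $|E|<\frac12$. Far enough along the sequence, there is consequently an integer $m\in(M,M+H]$ with $|E(m^c\bfxi)|<\frac12$.

For this $m$, the left hand side of (\ref{5.2}) is equal to $m^c\Delta-E(m^c\bfxi)$. By (\ref{5.4}), it differs from $n$ by less than $\frac12+o(1)$. Being an integer, it is eventually equal to $n$. This contradiction establishes the claim, and with it the theorem.
\end{proof}

\section{Further remarks on the number of summands}
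We finish by considering how far Theorem \ref{theorem1.1} might be improved, beginning with the lower bound announced in the introduction.

\begin{proof}[The proof of Theorem \ref{theorem1.4}]
Fix $t\in\dbN$. Consider the functions
$$F(c)=a_1x_1^c+\dots+a_rx_r^c,$$
in which $x_1>\dots>x_r$ are natural numbers, and the $a_i$ are non-zero integers with $|a_1|+\dots+|a_r|\le t$. There are $O(X^{t-1})$ such functions with $x_1=X$. Suppose that $X$ is large, and put $\Phi(c)=X^{-c}F(c)$. For $2\le i\le r$, the number $\ell_i=\log(X/x_i)$ lies in $[X^{-1},\log X]$, and one has
$$\prod_{i=2}^r\Bigl(\frac{d}{dc}+\ell_i\Bigr)\Phi(c)=a_1\ell_2\cdots\ell_r.$$
It follows that, for every $c$,
$$\max_{0\le j<r}|\Phi^{(j)}(c)|\ge\bigl(X(1+\log X)\bigr)^{1-t}\ge X^{-t}.$$

A non-zero real linear combination of at most $t$ real exponential functions has fewer than $t$ zeros. The set of $c$ with $|\Phi(c)|<X^{-t(t+2)}$ is therefore a union of $O(1)$ intervals, on each of which $|\Phi^{(j)}|\ge X^{-t}$ for some fixed $j$ with $1\le j<r$. If such an interval contains a closed interval of length $l$, then the mean value theorem for the $j$th difference with step $l/j$ gives
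$$(l/j)^jX^{-t}\le2^jX^{-t(t+2)},$$
whence $l\ll X^{-t-1}$. On summing over the functions with $x_1=X$, we obtain a set of measure $O(X^{-2})$. The Borel-Cantelli lemma now shows that, for almost every $c$, all but finitely many of the functions $F$ satisfy
\begin{equation}\label{6.1}
|F(c)|\ge x_1^{c-t(t+2)}.
\end{equation}

Take such an exponent with $c>t(t+3)$. Suppose that $1\le n\le N$, and that $n$ is the sum of at most $t$ terms $\pm\lfloor x^c\rfloor$. On collecting like terms, we find that $n=\sum a_i\lfloor x_i^c\rfloor$, where the associated function $F$ satisfies $|F(c)|\le N+t$. By (\ref{6.1}), the number of possibilities for $F$, and hence for $n$, is
$$\ll N^{t/(c-t(t+2))}=o(N).$$
Thus $v(c)>t$. Since $t$ is arbitrary, almost every $c>1$ satisfies $c\le v(c)(v(c)+3)$, and the theorem follows.
\end{proof}

Our method has two limitations. The exponent must be non-integral, since for integral $c$ and integral coefficients the number $\Delta_1$ in Theorem \ref{theorem3.1} could not be both small and non-zero. Also, the box principle produces differences, so that the summands must occur with both signs. We do not prove that $G(c)\ll c$ for every $c$, nor do we obtain a linear bound for diagonal inequalities with unrelated coefficients. These problems remain open.

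\end{document}
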